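\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[total={6.25truein,9truein},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Sparse orbits of Gross points]{Sparse orbits of Gross points over \\ rational function fields}
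\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of Gross points over $\F_q(t)$, for large $q$, that an orbit of an arbitrary subgroup of the class group can place on one component of a definite Shimura curve. El-Guindy, Masri, Papanikolas and Zeng obtained a power-saving error term for this count when the index is at most $\nm{D}^{\eta}$ with $\eta<1/4$. We obtain one for every $\eta<1/2$, provided that the level is at least a small power of the discriminant $D$. Orbits that come from subfields show that our bound is sharp. They also disprove, for every odd $q$, the function field analog of the Michel--Venkatesh conjecture on equidistribution of subgroups. The bound is proved by intersection theory on hyperelliptic Jacobians.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Michel and Venkatesh \cite[Conjecture 1]{MV} conjectured that the orbit of a Heegner point under a subgroup of the class group equidistributes once the order of the subgroup exceeds a fixed power of the discriminant. In terms of the index, this is the range $|D|^{\eta}$ with $\eta<1/2$. For Gross points over $\Q$, small values of $\eta$ were reached by Michel \cite{Mi}, whose exponent was recently improved by Humphries and Yang \cite{HY}. Over $\F_q(t)$, El-Guindy, Masri, Papanikolas and Zeng \cite{EMPZ} reached every $\eta<1/4$, which is all that the Riemann hypothesis gives.

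In this paper we treat the whole range $\eta<1/2$ over $\F_q(t)$. For large $q$, we prove that no orbit puts more than a proportion of about $\nm{P_0}^{-(1-2\eta)}$ of its points on one component of the Shimura curve of level $P_0$; see Theorem \ref{main} and Corollary \ref{error}. We also construct orbits which attain this bound; see Theorem \ref{subfield}. In particular, the analog of the Michel--Venkatesh conjecture is false. Both results apply to the supersingular reduction of CM Drinfeld modules; see Theorem \ref{reduction}.

\subsection{Gross points over $\F_q(t)$}\label{setup}
Our setting is that of \cite{EMPZ}; see also \cite{WY}. Let $q$ be a power of an odd prime, $A=\F_q[t]$ and $k=\F_q(t)$, and write $\nm{a}=q^{\deg(a)}$. Let $P_0\in A$ be monic and irreducible of degree at least $3$. Let $D\in A$ be irreducible of odd degree, and assume that $P_0$ is inert in $K=k(\sqrt{D})$. Put $\OO_D=A[\sqrt{D}]$ and $h(D)=|\Pic(\OO_D)|$. By Weil's theorem,
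\begin{equation}\label{weil}
(\sqrt{q}-1)^{\deg(D)-1}\le h(D)\le(\sqrt{q}+1)^{\deg(D)-1}\le\nm{D},
\end{equation}
and $h(D)=\nm{D}^{1/2+o(1)}$ when $q$ is fixed.

Let $B$ be the quaternion algebra over $k$ ramified at $P_0$ and $\infty$, and let $R$ be a maximal $A$-order in $B$. A hat denotes finite adelic completion. The components of the definite Shimura curve of level $P_0$ correspond to the classes in
\[
\hat R^{\times}\backslash\hat B^{\times}/B^{\times}=\{e_1,\dots,e_n\}.
\]
If $\alpha_i$ represents $e_i$, put $w_i=|B^{\times}\cap\alpha_i^{-1}\hat R^{\times}\alpha_i|/(q-1)$. Then $w_i\in\{1,q+1\}$, and Gekeler's mass formula, which holds for primes of every degree, reads
\begin{equation}\label{mass}
\sum_{j=1}^{n}w_j^{-1}=\frac{\nm{P_0}-1}{q^2-1}.
\end{equation}
We let $\mu_{P_0}$ be the probability measure with $\mu_{P_0}(e_i)$ proportional to $w_i^{-1}$.

A \emph{Gross point} of discriminant $D$ is a pair $x=(\alpha,f)$, with $\alpha\in\hat R^{\times}\backslash\hat B^{\times}$ and $f:K\to B$ an embedding such that $f(K)\cap\alpha^{-1}\hat R\alpha=f(\OO_D)$. We identify $(\alpha,f)$ with $(\alpha b,b^{-1}fb)$ for $b\in B^{\times}$. The point $x$ \emph{lies on} the class of $\alpha$. If $\sigma\in\Pic(\OO_D)$ is represented by $a\in\hat K^{\times}$, then $x^{\sigma}=(\alpha f(a),f)$. The choice of $R$ is immaterial, since left translation of $\alpha$ identifies the data attached to two maximal orders.

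\subsection{Orbits of subgroups of large index}
For a subgroup $G_D<\Pic(\OO_D)$ and a Gross point $x$, put
\[
N_{G_D,P_0,e_i}:=\#\{\sigma\in G_D:\ x^{\sigma}\text{ lies on }e_i\}.
\]
If $[\Pic(\OO_D):G_D]\le\nm{D}^{\eta}$, the main theorem of \cite{EMPZ} gives
\begin{equation}\label{old}
\frac{N_{G_D,P_0,e_i}}{|G_D|}=\mu_{P_0}(e_i)+O_{\varepsilon}\left(q^{5/4}\nm{P_0}^{\varepsilon}\nm{D}^{-(1/4-\eta)+\varepsilon}\right).
\end{equation}
This is trivial for $\eta\ge1/4$. Our main theorem has no condition on the index.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are effective constants $q_0$ and $c$, depending only on $\varepsilon$, with the following property. Let $q\ge q_0$, let $P_0$ and $D$ be as in \S\ref{setup}, and put $\beta=\min(1,2\deg(P_0)/\deg(D))$. Then for every subgroup $G_D<\Pic(\OO_D)$, every Gross point $x$ and every class $e_i$,
\[
N_{G_D,P_0,e_i}\le q^{c}\,\nm{D}^{\varepsilon}\,|G_D|^{1-\beta}.
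\]
\end{theorem}

For large $q$, \eqref{weil} gives $|G_D|\ge q^{-1/2}\nm{D}^{1/2-\eta-\varepsilon}$. Also $\mu_{P_0}(e_i)\le q^2\nm{P_0}^{-1}$ by \eqref{mass}. After adjusting $\varepsilon$, $q_0$ and $c$, we obtain the following counterpart of \eqref{old}.

\begin{corollary}\label{error}
Let $q\ge q_0(\varepsilon)$ and $\nm{P_0}\le\nm{D}^{1/2}$. If $0\le\eta<1/2$ and $[\Pic(\OO_D):G_D]\le\nm{D}^{\eta}$, then
\begin{equation}\label{new}
\frac{N_{G_D,P_0,e_i}}{|G_D|}=\mu_{P_0}(e_i)+O\left(q^{c(\varepsilon)}\nm{P_0}^{-(1-2\eta)}\nm{D}^{\varepsilon}\right),
\end{equation}
with an absolute implied constant.
\end{corollary}

Up to the factors $q^{c}\nm{D}^{\varepsilon}$, this improves on \eqref{old} when $\nm{P_0}^{1-2\eta}>\nm{D}^{1/4-\eta}$, which always holds if $\eta\ge1/4$. The error term in \eqref{new} is larger than the main term. The next theorem shows that, for large index, this reflects how orbits really behave.

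\begin{theorem}\label{subfield}
Fix any power $q$ of an odd prime, and a monic irreducible $u\in A$ of odd degree $m\ge3$. Let $\mathcal{P}_u$ be the set of monic irreducible elements of $A$ of odd degree which lie in $\F_q[u]$.
\begin{enumerate}
\item The set $\mathcal{P}_u$ contains $u$, and it has elements of every sufficiently large degree congruent to $m$ modulo $2m^2$.
\item Let $P_0,Q\in\mathcal{P}_u$ be distinct. There is a constant multiple $D$ of $Q$ with $P_0$ inert in $k(\sqrt D)$, a subgroup $G_D$ of order $\nm{D}^{1/(2m)+o(1)}$, and a Gross point whose $G_D$-orbit meets at most $\nm{P_0}^{1/m}$ classes. If $P_0=u$, the whole orbit lies on one class.
\end{enumerate}
\end{theorem}

These subgroups have index $\nm{D}^{\eta+o(1)}$ with $1-2\eta=1/m$. We can either take $m=3$ and fix $P_0$, or let $P_0$ grow with $D$ and use the pigeonhole principle. This gives the following.

\begin{corollary}\label{sharp}
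Fix any power $q$ of an odd prime.
\begin{enumerate}
\item Let $\eta>1/3$. For infinitely many $P_0$, including all those of degree $3$, there is a sequence of orbits with $\deg(D)\to\infty$ and $[\Pic(\OO_D):G_D]\le\nm{D}^{\eta}$ which does not equidistribute with respect to $\mu_{P_0}$.
\item Let $0<\beta<1$, and let $1-2\eta=1/m$ with $m\ge3$ odd. There is a sequence of orbits with $\deg(D)\to\infty$, $\nm{P_0}=\nm{D}^{\beta/2+o(1)}$ and index $\nm{D}^{\eta+o(1)}$, for which
\[
\max_i\left(\frac{N_{G_D,P_0,e_i}}{|G_D|}-\mu_{P_0}(e_i)\right)\ge\frac12\nm{P_0}^{-(1-2\eta)}.
\]
In particular, the exponent $1-\beta$ in Theorem \ref{main} cannot be lowered for any $\beta$.
\end{enumerate}
\end{corollary}

The definitions of \S\ref{setup} make sense when $P_0$ is a product of an odd number of distinct primes, and when $D$ has even degree and nonsquare leading coefficient. In that generality, equidistribution fails as soon as $\eta$ passes the exponent $1/4$ of \cite{EMPZ}.

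\begin{proposition}\label{composite}
For every odd $q$ there is a product $P_0$ of three distinct primes with the following property. For infinitely many irreducible $D$ of even degree, with $\infty$ and the factors of $P_0$ inert in $k(\sqrt D)$, some subgroup of index $\nm{D}^{1/4+o(1)}$ has an orbit which misses a class.
\end{proposition}

\begin{remark}
Theorem \ref{main} requires $q$ to be large, and it says nothing when $P_0$ is fixed. For a fixed prime $P_0$, we do not decide whether equidistribution holds for $1/4\le\eta\le1/3$. For full orbits on Drinfeld--Stuhler curves of any fixed level, see Saettone \cite{Sa}.
\end{remark}

\begin{remark}
Theorem \ref{main} has the shape of the inequality $|G\cap V|\ll|G|^{\dim V/\dim\mathbf{G}}$ of Larsen and Pink \cite{LP}, for sufficiently general finite subgroups $G$ of a simple algebraic group $\mathbf{G}$. The count in \S\ref{proof} adapts their use of fibers; see also \cite{BGT}. Their theorem does not apply here, because our group is a Jacobian of growing dimension which need not be simple. The substitute is Proposition \ref{fibers}, which is related to the study of abelian varieties in loci of special divisors \cite{AH,DF}. The translation of toric orbits into direct images of line bundles follows Shende and Tsimerman \cite{ST}. Subfields are a known obstruction for Gauss sums \cite{BC} and for measure rigidity \cite{ELM}, and Theorem \ref{subfield} carries that idea over to Gross points.
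\end{remark}

\subsection{Supersingular reduction of CM Drinfeld modules}
Let $H$ be the Hilbert class field of $K$, so that $\Gal(H/K)\cong\Pic(\OO_D)$, and let $\mathfrak{P}$ be a prime of $H$ above $P_0$. A rank $2$ Drinfeld module $\phi$ with complex multiplication by $\OO_D$ has a supersingular reduction $r_{\mathfrak{P}}(\phi)$. The $n$ supersingular isomorphism classes over $\overline{\F}_{P_0}$ correspond to $e_1,\dots,e_n$; see \cite[\S1.3]{EMPZ}.

\begin{theorem}\label{reduction}
Let $q\ge q_0(\varepsilon)$ and $\nm{P_0}\le\nm{D}^{1/2}$. Let $K\subseteq K'\subseteq H$ with $[K':K]\le\nm{D}^{\eta}$, where $0\le\eta<1/2$. For every $\phi$ as above, the conjugates of $\phi$ over $K'$ have
\[
\gg q^{-c(\varepsilon)}\nm{P_0}^{1-2\eta}\nm{D}^{-\varepsilon}
\]
nonisomorphic reductions modulo $\mathfrak{P}$. The exponent $1-2\eta$ is optimal when its reciprocal is an odd integer $m\ge3$.
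\end{theorem}

\section{Deducing Theorem \ref{reduction} from Theorems \ref{main} and \ref{subfield}}

Reduction of endomorphisms attaches to $\phi$ a Gross point $x_{\phi}$ which lies on the class $r_{\mathfrak{P}}(\phi)$. By \cite[Prop.~2.1]{EMPZ} we have $x_{\phi^{\sigma}}=x_{\phi}^{\sigma}$. Taking $G_D=\Gal(H/K')$ and $x=x_{\phi}$, we see that exactly $N_{G_D,P_0,e_i}$ conjugates of $\phi$ reduce to $e_i$. These numbers add up to $|G_D|$, so the lower bound follows from Corollary \ref{error}.

The Gross points form two orbits under $\Pic(\OO_D)$ (see \cite[\S1.1]{EMPZ}), which are exchanged by composing $f$ with the conjugation of $K$. This operation does not change the classes met by a $G_D$-orbit, since it replaces $\sigma$ by $\sigma^{-1}$. Hence the point in Theorem \ref{subfield} may be taken of the form $x_{\phi}$. It gives $[K':K]=\nm{D}^{\eta+o(1)}$ and at most $\nm{P_0}^{1-2\eta}$ reductions. \qed

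\section{Orbits coming from subfields}

In this section we prove Theorem \ref{subfield} and Proposition \ref{composite}. In both cases, $B$ and $K$ descend to a subfield of $k$.

\begin{proof}[Proof of Theorem \ref{subfield}]
Put $A_1=\F_q[u]$ and $k_1=\F_q(u)$. The extension $k/k_1$ is separable of degree $m$, and the prime $u$ of $A_1$ remains prime in $A$. Its Frobenius class in the Galois closure therefore consists of $m$-cycles. Since this prime has degree one in $A_1$, the constant field of the Galois closure has degree dividing $m$. By the Chebotarev density theorem \cite[Ch.~9]{Ro}, $A_1$ has primes with the same Frobenius class in every large degree congruent to $1$ modulo $2m$. They remain prime in $A$, which proves (1).

Since $\deg(P_0)$ is odd, a nonsquare constant is a nonsquare modulo $P_0$. So some constant multiple $D$ of $Q$ is a nonsquare in $A/P_0A$, and hence in $A_1/P_0A_1$. Put $K_1=k_1(\sqrt D)$ and $\OO_1=A_1[\sqrt D]$. Let $B_1$ be the quaternion algebra over $k_1$ ramified at $P_0$ and $\infty$. Neither place splits in $K_1$, so there is an embedding $f:K_1\to B_1$. Choose a maximal $A_1$-order $R_1$ containing $f(\OO_1)$.

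The local degrees of $k/k_1$ at $P_0$ and $\infty$ equal $m$, which is odd. Thus $B_1\otimes_{k_1}k\cong B$. The order $R=R_1\otimes_{A_1}A$ has reduced discriminant $P_0$, so it is maximal, and $x=(1,f)$ is a Gross point. Let $G_D$ be the image of $\Pic(\OO_1)\to\Pic(\OO_D)$. For $a\in\hat K_1^{\times}$ we have $f(a)\in\hat B_1^{\times}$. Hence the orbit of $x$ meets only classes in the image of
\[
\hat R_1^{\times}\backslash\hat B_1^{\times}/B_1^{\times}\longrightarrow\hat R^{\times}\backslash\hat B^{\times}/B^{\times}.
\]
By \eqref{mass} over $k_1$, the source has at most $(\nm{P_0}^{1/m}-1)/(q-1)$ elements. This number is $1$ if $P_0=u$.

We have $|\Pic(\OO_1)|=\nm{D}^{1/(2m)+o(1)}$, so it remains to see that $\Pic(\OO_1)$ injects into $\Pic(\OO_D)$. Let $\mathfrak{a}\subseteq\OO_1$ be an ideal of codimension $r$ over $\F_q$, and suppose that $\mathfrak{a}\OO_D=\xi\OO_D$. Since $\OO_D=\bigoplus_{i<m}t^i\OO_1$, the function $\xi$ has a pole of order $mr$ at infinity, and $\xi=\sum_{i<m}t^i\xi_i$ with $\xi_i\in\mathfrak{a}$. A nonzero term $t^i\xi_i$ has a pole of order $2i+m\dim(\OO_1/\xi_i\OO_1)$. These orders are distinct modulo $m$, so each is at most $mr$. Thus any nonzero $\xi_i$ satisfies $\dim(\OO_1/\xi_i\OO_1)\le r$, and it generates $\mathfrak{a}$.
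\end{proof}

\begin{proof}[Proof of Proposition \ref{composite}]
Now take $u=t+t^{-1}$, and define $A_1$ and $k_1$ as before. Then $k=k_1(\sqrt{u^2-4})$, and the infinite place of $k_1$ splits into $0$ and $\infty$. Fix a prime $P_1$ of $A_1$ of large degree $d_1$ which splits in $k$, say into $P$ and $P'$. If $B_1$ is ramified at $P_1$ and infinity, then $B=B_1\otimes_{k_1}k$ is ramified at $\infty$ and at the factors of $P_0=tPP'$.

By quadratic reciprocity and Dirichlet's theorem, for each large $s$ there is an irreducible $D_1\in A_1$ of degree $2s$ with nonsquare leading coefficient, which is inert in $k$ and is a nonsquare modulo $P_1$. Then $D=t^{2s}D_1(u)\in A$ is irreducible of degree $4s$, and the places $0,\infty,P,P'$ are inert in $K$. Define $\OO_1=A_1[\sqrt{D_1}]$, $f$ and $R_1$ as before. Let $R$ be the maximal $A$-order with $R[t^{-1}]=R_1\otimes_{A_1}A[t^{-1}]$, and let $G_D$ be the image of
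\[
\Pic(\OO_1)\longrightarrow\Pic(\OO_D[t^{-1}])=\Pic(\OO_D).
\]
Taking norms shows that the kernel is killed by $2$, so by genus theory it has order at most $4$. Hence $|G_D|=\nm{D}^{1/4+o(1)}$.

For $a\in\hat K_1^{\times}$, we view $f(a)$ in $\hat B^{\times}$ with component $1$ at $t$. Right multiplication by $B_1^{\times}$ changes its double coset only through the component at $t$. Modulo local units and powers of $t$, this component has two possible values. So the orbit of $(1,f)$ meets at most $2q^{d_1}$ classes. By the mass formula for $B$ (see \cite{DV}), there are at least $(q^{d_1}-1)^2/(q+1)$ classes in all, which is a larger number.
\end{proof}

\section{Special divisors on hyperelliptic curves}

From now on we work over $\F=\overline{\F}_q$, and a \emph{subvariety} is irreducible and closed. Write $\deg(D)=2g+1$ and $\deg(P_0)=d$. Theorem \ref{main} is trivial for $g=0$, so let $g\ge1$.

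Let $\pi:C\to\PP^1$ be the smooth projective curve $y^2=D(t)$, and let $J$ be its Jacobian. The point $\infty\in C$ is ramified. For a line bundle $L$, let $[L]\in J$ be the class of $L(-\deg(L)\infty)$, and use the same notation for divisors. Restriction to $C\setminus\{\infty\}$ identifies $J(\F)$ with $\Pic(\OO_D\otimes\F)$, and $J(\F_q)$ with $\Pic(\OO_D)$. If $p\mapsto\bar p$ is the hyperelliptic involution, then $[\bar p]=-[p]$.

Let $W_r\subseteq J$ consist of the classes of effective divisors of degree $r$. Thus $W_r=-W_r$ and $W_{r-1}\subseteq W_r$, with $W_r=J$ for $r\ge g$ and $W_r=\emptyset$ for $r<0$. We call a translate of $W_r$ a \emph{ball of radius $r$}.

We compute intersection numbers in \'etale cohomology. Let $\theta\in H^2(J)$ be the class of the ample divisor $W_{g-1}$, and let $\omega\in H^2(C)$ be the class of a point. Expanding $\theta$ in a symplectic basis of $H^1$, as in \cite[VIII.2]{ACGH}, gives a class $\gamma\in H^1(J)\otimes H^1(C)$ such that
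\begin{equation}\label{classes}
\gamma^2=-2\theta\omega,\qquad\psi_{\delta}^{*}\theta=\theta+\delta\gamma+\delta^2g\,\omega,
\end{equation}
where $\psi_{\delta}:J\times C\to J$ is the map $(z,p)\mapsto z-\delta[p]$.

\begin{lemma}\label{divisor}
Let $1\le r\le g$ and $\delta=g+1-r$. There is a line bundle on $J\times C$ of class $\theta+\delta\gamma+\delta r\,\omega$ which has a section over $W_r\times C$ that vanishes only at points $(z,p)$ with $z\in W_{r-1}+[p]$.
\end{lemma}

\begin{proof}
Let $U=W_r\setminus W_{r-2}$. If $L$ has degree $r$ and $[L]\in U$, then $\pi_*L\cong\OO\oplus\OO(-\delta)$. So $L$ has a nonzero section $s$, unique up to scaling, and $U$ is identified with an open subset of the symmetric power $C^{(r)}$. The bundle $M=L\otimes\pi^*\OO(\delta-1)$ has $H^1(M)=0$, and $H^0(M)$ has the basis $s,ts,\dots,t^{\delta-1}s$.

Now $M(-\delta p)$ has degree $g-1$ and class $\psi_{\delta}([L],p)$. By the determinantal description of the theta divisor, $\psi_{\delta}^*W_{g-1}$ is cut out on $U\times C$ by the determinant of
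\[
H^0(M)\longrightarrow H^0(M|_{\delta p}).
\]
In the basis $(t-t(p))^is$ this map is triangular; near $\infty$ we use $t^{-1}$ in place of $t$. The determinant is therefore $s(p)^{\delta}\,dt(p)^{\delta(\delta-1)/2}$. Since $q$ is odd, the second factor vanishes on $\binom{\delta}{2}\mathcal{R}$, where $\mathcal{R}$ is the sum of the $2g+2$ ramification points.

As $W_r$ is integral, the pullback of the equation of $W_{g-1}$ vanishes on the whole scheme $W_r\times\binom{\delta}{2}\mathcal{R}$. Divide it by the equation of this divisor. By \eqref{classes}, the result is a section of a line bundle of class
\[
\theta+\delta\gamma+\bigl(\delta^2g-\delta(\delta-1)(g+1)\bigr)\omega=\theta+\delta\gamma+\delta r\,\omega.
\]
Over $U$ it vanishes exactly where $s(p)=0$. Finally, $W_{r-2}\subseteq W_{r-1}+[p]$ for every $p$.
\end{proof}

Taking $p=\infty$ and using that $\theta$ is ample, we recover the following fact; compare \cite[\S3.1]{ST}.

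\begin{corollary}\label{ample}
If $S\subseteq W_r$ is a subvariety of positive dimension, then $S\cap W_{r-1}$ is nonempty and has dimension at least $\dim S-1$.
\end{corollary}

\section{Bounding the fibers of a linear map}

Fix integers $1\le\kappa<\nu$. For $1\le j\le\nu$ we define a linear form $\lambda_j$ in $\xi_1,\dots,\xi_{\kappa}$ from the open interval $\bigl((j-1)\kappa/\nu,\ j\kappa/\nu\bigr)$:
\[
\lambda_j=\begin{cases}\xi_i&\text{if the interval lies in }(i-1,i),\\ \xi_i-\xi_{i+1}&\text{if the interval contains the integer }i.\end{cases}
\]
The first interval meeting $(i-1,i)$ gives $\xi_i$ or $\xi_{i-1}-\xi_i$. Hence $\lambda=(\lambda_j):\Z^{\kappa}\to\Z^{\nu}$ is a split injection. Fix a surjection $\Delta:\Z^{\nu}\to\Z^{\nu-\kappa}$ with kernel $\lambda(\Z^{\kappa})$. It induces a homomorphism
\[
\Delta:J^{\nu}\longrightarrow J^{\nu-\kappa},
\]
whose fibers are the translates of $\lambda(J^{\kappa})$. For a subvariety $T\subseteq J^{\nu}$, define the nonnegative integers
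\[
\fib(T):=\dim T-\dim\Delta(T),\qquad\dft(T):=\sum_{j=1}^{\nu}\dim\pr_j(T)-\dim T.
\]
In this section we prove the following inequality, in which the constants do not depend on $g$.

\begin{proposition}\label{fibers}
Let $0\le r\le g$ with $g+1-r>(g+1)\kappa/\nu$. If each $\pr_j(T)$ lies in a ball of radius $r$, then
\[
\fib(T)\le\nu\dft(T)+\nu^3.
\]
\end{proposition}

We need two lemmas. Let $\epsilon_1,\dots,\epsilon_l$ be the standard basis of $\Z^l$. For a nonempty interval $I\subseteq\{1,\dots,l\}$, put $v_I=\sum_{i\in I}\epsilon_i$.

\begin{lemma}\label{matrix}
Let $(m_j)$ be a finite family of vectors spanning $\Q^l$, each of the form $\pm\epsilon_i$ or $\pm(\epsilon_i-\epsilon_{i+1})$. Let $c_j$ be indeterminates, and put $\mathcal{L}=\sum_jc_jm_jm_j^{\top}$. Then $\det\mathcal{L}$ is a nonzero polynomial with nonnegative coefficients, and
\[
\adj(\mathcal{L})=\sum_Iu_I\,v_Iv_I^{\top},
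\]
where the $u_I$ are homogeneous polynomials of degree $l-1$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $a_i$ be the sum of the $c_j$ with $m_j=\pm\epsilon_i$, and let $b_i$ be the sum of those with $m_j=\pm(\epsilon_i-\epsilon_{i+1})$. Put $b_0=b_l=0$. Then $\mathcal{L}$ is tridiagonal, with diagonal entries $a_i+b_{i-1}+b_i$ and off-diagonal entries $-b_i$.

Let $A_i$ and $B_i$ be the principal minors on $\{1,\dots,i\}$ and $\{i,\dots,l\}$. Put $A_i'=A_i-b_iA_{i-1}$ and $B_i'=B_i-b_{i-1}B_{i+1}$, with $A_0=A_0'=B_{l+1}=B_{l+1}'=1$. The recurrence for tridiagonal determinants becomes
\[
A_i'=a_iA_{i-1}+b_{i-1}A_{i-1}',\qquad A_i=A_i'+b_iA_{i-1}.
\]
So $A_i$ and $A_i'$ have nonnegative coefficients, and by symmetry so do $B_i$ and $B_i'$. Moreover $\det\mathcal{L}=A_l$ is nonzero, since $\mathcal{L}$ is positive definite when all $c_j>0$.

For $i\le i'$, the $(i,i')$ entry of $\adj(\mathcal{L})$ is $A_{i-1}b_i\cdots b_{i'-1}B_{i'+1}$. Put
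\[
u_{[i,i']}=A_{i-1}'\,b_i\cdots b_{i'-1}\,B_{i'+1}'.
\]
The sum of $u_I$ over the intervals $I\supseteq[i,i']$ telescopes to that entry.
\end{proof}

Now fix radii $0\le r_j\le g$ such that $\delta_j:=g+1-r_j>(g+1)\kappa/\nu$ for $1\le j\le\nu$. For a subvariety $T\subseteq\prod_jW_{r_j}$ and a nonzero $s\in\{0,\pm1\}^{\nu}$, put
\[
Y_s(T):=\{(z,p)\in T\times C:\ z_j\in W_{r_j-1}+s_j[p]\text{ whenever }s_j\ne0\}.
\]
Let $|s|$ be the number of nonzero entries of $s$. The expected dimension of $Y_s(T)$ is $\dim T+1-|s|$. We say that $T$ \emph{has excess} if some $Y_s(T)$ is nonempty and has dimension greater than this.

\begin{lemma}\label{excess}
If $T\subseteq\prod_jW_{r_j}$ is a subvariety with $\fib(T)>\nu^3$, then $T$ has excess.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to fibers.} Suppose that $T\to T'$ is a surjective morphism, each fiber of which has an irreducible component with excess. These components have dimension at least $\dim T-\dim T'$, and a single $s$ works over a dense subset of $T'$. Hence $T$ has excess.

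Applying this to $\Delta$, we see that it is enough to prove the following claim. If a subvariety $F\subseteq\prod_jW_{r_j}$ lies in a fiber of $\Delta$, at most $a$ coordinates are nonconstant on $F$, and $\dim F>a\nu^2$, then $F$ has excess.

We use induction on $a$, the case $a=0$ being vacuous. If $0<\dim\pr_j(F)<\nu^2$ for some $j$, the induction hypothesis applies to the components of the fibers of $\pr_j|_F$, and we are done. So, if $E$ denotes the set of nonconstant coordinates, we may assume that
\begin{equation}\label{large}
\dim\pr_j(F)\ge\nu^2\qquad(j\in E).
\end{equation}

\emph{Step 2: removing the constant coordinates.} Write $F=z+\lambda(F_0)$ with $0\in F_0\subseteq J^{\kappa}$. Then $j\in E$ exactly when $\lambda_j$ is not identically zero on $F_0$. Let $U\ne\emptyset$ be the set of $i$ for which $\xi_i$ is not identically zero on $F_0$. Divide $U$ into maximal blocks of consecutive indices on which the $\xi_i$ agree on $F_0$, and let $l$ be the number of blocks. Keeping one coordinate from each block, we regard $F_0$ as a subvariety of $J^l$. For $j\in E$ the form $\lambda_j$ is then given by a vector $m_j\in\Z^l$. These vectors have the shape required in Lemma \ref{matrix}, and they span $\Q^l$ because $\lambda$ is injective.

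By comparing lengths of intervals, at least $|U|\nu/\kappa$ of the forms $\lambda_j$ involve an index in $U$. Such a form vanishes on $F_0$ only if it is $\xi_i-\xi_{i+1}$ with $i$ and $i+1$ in one block. This happens for at most $|U|-l$ values of $j$. Hence $|E|\ge l\nu/\kappa$, and
\begin{equation}\label{dense}
\sum_{j\in E}\delta_j>l(g+1).
\end{equation}

\emph{Step 3: positivity.} View $m\in\Z^l$ as a homomorphism $J^l\to J$. The pullback $\gamma(m)$ of $\gamma$ to $J^l\times C$ is linear in $m$. The pullback of $\theta$ is $m^{\top}\Theta m$, where $\Theta$ is a symmetric matrix with entries in $H^2(J^l)$. Polarizing \eqref{classes} gives
\[
\gamma(m)\gamma(m')=-2(m^{\top}\Theta m')\,\omega.
\]
For $j\in E$, let $\rho_j$ be the nef class $m_j^{\top}\Theta m_j/\delta_j$.

Given an interval $I\subseteq\{1,\dots,l\}$, put $s_j=m_j^{\top}v_I\in\{0,\pm1\}$ for $j\in E$, and $s_j=0$ for $j\notin E$. The support $E_I$ of $s$ is nonempty. For $j\in E_I$ we have $r_j\ge1$. Pull back the section of Lemma \ref{divisor} to $F_0\times C$ by
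\[
(\xi,p)\longmapsto(z_j+m_j(\xi),\,p)\ \text{ if }s_j=1,\qquad(\xi,p)\longmapsto(z_j+m_j(\xi),\,\bar p)\ \text{ if }s_j=-1.
\]
The involution acts by $-1$ on $H^1(C)$, so we obtain a section of class $\delta_j(\rho_j+s_j\gamma(m_j)+r_j\omega)$. The common zeros of these $|s|$ sections lie in $Y_s(F)$. The K\"unneth component of $\prod_{j\in E_I}(\rho_j+s_j\gamma(m_j)+r_j\omega)$ in $H^*(J^l)\otimes H^2(C)$ is $\Phi_I\,\omega$, where
\[
\Phi_I=\sum_jr_j\prod_{i\ne j}\rho_i-\sum_{j\ne j'}s_js_{j'}(m_j^{\top}\Theta m_{j'})\prod_{i\ne j,j'}\rho_i.
\]
Here all indices run over $E_I$, and the second sum is over ordered pairs.

Suppose that $F$ does not have excess. Then for each $I$ the common zero locus is empty or has the expected dimension. So the product of the classes is represented on $F_0\times C$ by an effective cycle, possibly zero \cite[Prop.~14.1]{Fu}. It follows that
\begin{equation}\label{positive}
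\int_{F_0}\Phi_I\,M\ge0
\end{equation}
for every product $M$ of nef divisor classes on $J^l$ of complementary degree.

\emph{Step 4: an identity.} For the moment, treat the entries of the symmetric matrix $\Theta$ as indeterminates, and put $c_j=1/\rho_j$ in Lemma \ref{matrix}. We have $c_j\,m_j^{\top}\Theta m_j=\delta_j$ and $r_j+\delta_j=g+1$. Therefore
\[
\Phi_I\prod_{j\in E_I}c_j=v_I^{\top}\bigl((g+1)\mathcal{L}-\mathcal{L}\Theta\mathcal{L}\bigr)v_I,\qquad\operatorname{tr}(\Theta\mathcal{L})=\sum_{j\in E}\delta_j.
\]
Multiplying by $u_I$ and summing over $I$ gives
\[
\sum_Iu_I\,\Phi_I\prod_{j\in E_I}c_j=\Bigl(l(g+1)-\sum_{j\in E}\delta_j\Bigr)\det\mathcal{L}.
\]
After multiplication by $\prod_{j\in E}\rho_j^{\,l}$, this becomes
\begin{equation}\label{identity}
\sum_I\Psi_I(\rho)\,\Phi_I=\Bigl(l(g+1)-\sum_{j\in E}\delta_j\Bigr)\Psi(\rho).
\end{equation}
Here $\Psi_I$ and $\Psi$ are homogeneous polynomials with nonnegative coefficients, and $\Psi$ is nonzero of degree $l(|E|-1)<\nu^2$. Since \eqref{identity} is a polynomial identity in the entries of $\Theta$, it holds in the even cohomology of $J^l$.

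Multiply \eqref{identity} by the power of an ample class which brings its degree to $\dim F_0$, and integrate over $F_0$. The left side is nonnegative by \eqref{positive}. On the right, each monomial of $\Psi$ has a positive integral. To see this, cut $F_0$ successively by pullbacks of very ample multiples of $\theta$ under the relevant maps $m_j$, each time keeping a component through a general point. A cut of this kind lowers the dimension of the image under any $m_j$ by at most one. So by \eqref{large} all the cuts can be made, and what remains has positive degree. By \eqref{dense} the right side is negative, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibers}]
We use induction on $\dim T$, and we may assume that $\fib(T)>\nu^3$. Let $r_j\le r$ be the least radius of a ball containing $\pr_j(T)$. After a translation, $T\subseteq\prod_jW_{r_j}$.

By Lemma \ref{excess}, some $Y_s(T)$ has dimension at least $\dim T+2-|s|$. Fixing a suitable $p\in C$, we obtain a subvariety $T'\subseteq T$ with $\dim T'\ge\dim T+1-|s|$, such that $\pr_j(T')$ lies in a ball of radius $r_j-1$ whenever $s_j\ne0$. By the minimality of $r_j$, these $|s|$ projections drop in dimension. Hence $T'\ne T$, and
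\[
\dft(T')\le\dft(T)-1,\qquad\fib(T')\ge\fib(T)-\nu.
\]
The inequality for $T'$ now gives the inequality for $T$.
\end{proof}

\section{Gross points and line bundles}

In this section we show that the Gross points on one class lie in a subset of $J$ which behaves like a ball of radius $g+1-d$.

In proving Theorem \ref{main} we may assume that $N_{G_D,P_0,e_i}>0$. Moving $x$ within its orbit and changing $R$, we may then assume that $x=(1,f)$ and that $e_i$ is the class of $1$. Put
\[
\mathcal{A}:=\{\sigma\in G_D:\ x^{\sigma}\text{ lies on }e_i\}\subseteq J(\F_q).
\]

By Tsen's theorem, $B\otimes_{\F_q}\F\cong M_2(\F(t))$, so $B$ acts on $\F(t)^2$. Choose an $\F[t]$-lattice $\Lambda$ stable under $R$. Choose also a lattice at $\infty$ stable under the order $\{b\in B:\ |\mathrm{nrd}(b)|_{\infty}\le1\}$. Together they define a vector bundle $V$ of rank two on $\PP^1$. Let $\mathfrak{p}$ be the maximal two-sided ideal of $R$ above $P_0$. Replacing $\Lambda$ by $\Lambda'=\mathfrak{p}\Lambda$ gives a subsheaf $V'\subseteq V$. At $P_0$, the ideal $\mathfrak{p}$ is generated by an element whose reduced norm is a uniformizer. So $V/V'$ has length one at each of the $d$ roots of $P_0$, and it vanishes elsewhere.

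Any embedding $f':\OO_D\to R$ makes $V$ into a module over $\pi_*\OO_C$. Thus $V=\pi_*L_{f'}$ for a line bundle $L_{f'}$ of degree $\deg V+g+1$. For the embedding $f$ we have $V'=\pi_*L_f(-Y)$, where the divisor $Y$ consists of one point above each root of $P_0$.

By a \emph{pair} $\mathbf{F}=(F,F')$ we mean a vector bundle $F$ on $\PP^1$ with a subsheaf $F'$, such that $F/F'$ is a module over $\F[t]/(P_0)$. A morphism of pairs is a map of bundles that respects the subsheaves. Put $\mathbf{V}=(V,V')$. In the rest of this section $L$ denotes a line bundle on $C$ of degree $\deg V+g+1$, and
\[
\mathbf{L}:=(\pi_*L,\ \pi_*L(-Y)),\qquad X(\mathbf{F}):=\{[L]\in J:\ \mathbf{L}\cong\mathbf{F}\}.
\]

\begin{lemma}\label{model}
We have $\mathcal{A}\subseteq[L_f]-X(\mathbf{V})$.
\end{lemma}

\begin{proof}
Let $\sigma\in\mathcal{A}$ be represented by the idele $a$, with associated ideal $\mathfrak{a}$. There is $b\in B^{\times}$ with $f(a)b\in\hat R^{\times}$, that is, $bR=f(\mathfrak{a}^{-1})R$. The embedding $f'=b^{-1}fb$ maps $\OO_D$ into $R$. Multiplication by $b$ intertwines $f'$ with $f$, and it carries $\Lambda$ and $\Lambda'$ to $f(\mathfrak{a}^{-1})\Lambda$ and $f(\mathfrak{a}^{-1})\Lambda'$. Hence $[L_{f'}]=[L_f]-\sigma$ and $V'=\pi_*L_{f'}(-Y)$.
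\end{proof}

\begin{lemma}\label{cusp}
Every subvariety $S$ of $\overline{X(\mathbf{V})}$ contains a subvariety of codimension at most $4$ which lies in a ball of radius $\max(0,g+1-d)$.
\end{lemma}

\begin{proof}
If $\dim S<4$ we take a point, so assume that $\dim S\ge4$. We use two observations about a fixed pair $\mathbf{F}$.

(a) The condition $\Hom(\mathbf{F},\mathbf{L})\ne0$ is closed in $[L]$. Indeed, by adjunction this space is $H^0(C,\mathcal{V}\otimes L)$, where $\mathcal{V}$ is the bundle of maps $\pi^*F\to\OO_C$ sending $\pi^*F'$ into $\OO_C(-Y)$.

(b) A subvariety of $\overline{X(\mathbf{F})}$ of dimension at least $2$ contains a subvariety of codimension at most $2$ which is disjoint from $X(\mathbf{F})$. Indeed, $(\pi_*L)(j)$ has a nonzero section exactly when $[L]\in W_{\deg L+2j}$. Hence $X(\mathbf{F})\subseteq W_r\setminus W_{r-2}$ for some $r$, and we apply Corollary \ref{ample} twice.

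Use (b) to choose $S_1\subseteq S$ disjoint from $X(\mathbf{V})$. For $[L]\in S_1$, (a) gives a nonzero morphism $\mathbf{V}\to\mathbf{L}$. It is not injective, since otherwise a comparison of degrees would show that it is an isomorphism of pairs. Let $F_1\subset V$ be its kernel and $F_2=V/F_1$. Give these line bundles the structures of pairs induced by $V'$. Then $\Hom(\mathbf{F}_2,\mathbf{L})\ne0$. Also $\Hom(\mathbf{F}_1,\mathbf{L})\ne0$, by (a), because this holds on $X(\mathbf{V})$.

The degrees of $F_1$ and $F_2$ are at most $\deg(L)/2$, and their sum is $\deg V$. So only finitely many $(\mathbf{F}_1,\mathbf{F}_2)$ occur up to isomorphism. By (a), we may fix one for which both spaces of morphisms are nonzero on all of $S_1$. Put $\mathbf{V}_1=\mathbf{F}_1\oplus\mathbf{F}_2$.

Let $[L]\in S_1\setminus X(\mathbf{V}_1)$, and choose nonzero morphisms $\mathbf{F}_1\to\mathbf{L}$ and $\mathbf{F}_2\to\mathbf{L}$. As before, their sum is not injective. Hence both have image in one line subbundle $M\subset\pi_*L$. Let $\Sigma$ be the set of roots of $P_0$ near which $M\subseteq\pi_*L(-Y)$. Near any other root we have $F_j'=F_j$ for one value of $j$, so $F_j\to M$ vanishes at that root. Therefore
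\[
2\deg M-\deg V\ge d-|\Sigma|.
\]
On the other hand, the nonzero map $\pi^*M\to L$ vanishes on the part $Y_{\Sigma}$ of $Y$ above $\Sigma$. So $L\otimes\pi^*M^{-1}(-Y_{\Sigma})$ is effective, of degree
\[
\deg V+g+1-2\deg M-|\Sigma|\le g+1-d.
\]
This proves that $S_1\subseteq X(\mathbf{V}_1)\cup\bigcup_{\Sigma}\bigl(W_{g+1-d}+[Y_{\Sigma}]\bigr)$.

If $S_1$ lies in one of these finitely many balls, we are done. Otherwise $S_1\subseteq\overline{X(\mathbf{V}_1)}$. Then (b) gives $S_2\subseteq S_1$ disjoint from $X(\mathbf{V}_1)$, and $S_2$ lies in one of the balls.
\end{proof}

Put $X=[L_f]-\overline{X(\mathbf{V})}$ and $\beta_0=\min(1,d/(g+1))$. Since balls are permuted by translations and by $-1$, Lemma \ref{cusp} also holds for $X$.

\begin{proposition}\label{key}
If $\kappa/\nu<\beta_0$, then every subvariety $T\subseteq X^{\nu}$ satisfies
\[
\fib(T)\le\nu\dft(T)+\nu^3+4\nu.
\]
\end{proposition}

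\begin{proof}
Apply Lemma \ref{cusp} to $S=\pr_1(T)$, obtaining $S'\subseteq S$ of codimension $a\le4$. There is a subvariety $T'\subseteq T$ with $\pr_1(T')=S'$ and $\dim T'\ge\dim T-a$. It satisfies $\dft(T')\le\dft(T)$ and $\fib(T')\ge\fib(T)-4$. Repeat this for each coordinate, and then apply Proposition \ref{fibers} with $r=\max(0,g+1-d)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

To count points we need coordinates in which all degrees are at most exponential in $g$. The \emph{degree} of a closed subset $Z$ of affine space is the sum of the degrees of its irreducible components. It is submultiplicative under products and intersections, and it does not increase on passing to the closure of a linear projection \cite{He}. Slicing by coordinate hyperplanes shows that $Z$ has at most $q^{\dim Z}\deg Z$ points with coordinates in $\F_q$. We also use the following observation.
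\begin{itemize}
\item[($*$)] Let $\Omega$ be a finite set over which the fibers of a linear projection of $Z$ have dimension at least $\varphi\ge0$. Then $\Omega$ lies in a closed set of dimension at most $\dim Z-\varphi$ and degree at most $\deg Z$.
\end{itemize}
Indeed, a general affine subspace of codimension $\varphi$ meets each of these fibers. We intersect it with $Z$ and project.

Let $\mathcal{Q}\subseteq\Aff^{6g+9}$ be the set of triples $(a,b,c)$ of polynomials in $\F[t]$ of degree at most $2g+2$ with $a^2+bc=D$. To such a triple we attach the class in $J$ of the ideal with $\F[t]$-basis $a+\sqrt D,\ c$. In this basis, $\sqrt D$ acts by $\left(\begin{smallmatrix}a&c\\b&-a\end{smallmatrix}\right)$. Let $\mathcal{M}\subseteq\mathcal{Q}$ be the closed set where $c$ is monic and $\deg a<\deg c\le g$. The morphism $\mathcal{M}\to J$ is bijective and defined over $\F_q$; this is the Mumford representation \cite{Ca}. We use it to identify the points of $\mathcal{M}$ and $J$. This identification preserves constructible sets and their dimensions.

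\begin{lemma}\label{degree}
The graph of $\Delta$ in $\mathcal{M}^{\nu}\times\mathcal{M}^{\nu-\kappa}$ is closed of degree $e^{O_{\nu}(g)}$. There is a closed set $S_0\subseteq\mathcal{M}$ of degree $e^{O(g)}$ with $\mathcal{A}\subseteq S_0\subseteq X$. The implied constants do not depend on $q$, $P_0$ or $D$.
\end{lemma}

\begin{proof}
The classes of three triples in $\mathcal{Q}$ add up to zero exactly when the product of the three ideals contains an element $\xi$ of norm $c_1c_2c_3$. Since $\deg(D)$ is odd, the coordinates of $\xi$ in the basis $1,\sqrt D$ have degree $O(g)$. Write $\xi$ as an $\F[t]$-linear combination of the eight products of basis elements. We can take coefficients of degree $O(g)$: choose two independent products, reduce the other six coefficients modulo their determinant, and apply Cramer's rule. So the relation is the projection of a set defined by $O(g)$ equations of degree at most $8$. That set has degree $e^{O(g)}$.

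The set $\mathcal{M}$ also has degree $e^{O(g)}$, and negation on it is $a\mapsto-a$. The graph of $\Delta$ is closed because $\mathcal{M}\to J$ is a morphism. As $\Delta$ is built from $O_{\nu}(1)$ additions and negations, the first claim follows.

The points of $X(\mathbf{V})$ come from the maps $\vartheta:V\to V(g+1)$ with $\vartheta^2=D$ such that $(\vartheta-y)V\subseteq V'$ near $\tau$, for each $(\tau,y)\in Y$. Write $V=\OO(j_1)\oplus\OO(j_2)$. Since $D$ is not a square, $\vartheta$ has trace zero and nonzero off-diagonal entries. Hence $|j_1-j_2|\le g+1$, and the entries of $\vartheta$ have degree at most $2g+2$. Thus $X(\mathbf{V})$ is the image in $J$ of the intersection of $\mathcal{Q}$ with an affine subspace. By the first paragraph, the closure $S_0$ of $[L_f]-X(\mathbf{V})$ in $\mathcal{M}$ has degree $e^{O(g)}$. It lies in $X$, and it contains $\mathcal{A}$ by Lemma \ref{model}.
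\end{proof}

\begin{lemma}\label{slice}
Let $\mathcal{B}\subseteq\Aff^N$ be finite, and let $s\ge0$. Suppose that every closed set of dimension at most $s$ and degree at most $M$ contains at most $\rho|\mathcal{B}|$ points of $\mathcal{B}$. Then every closed $T\subseteq(\Aff^N)^{\nu}$ of dimension at most $\nu s$ and degree at most $M$ contains at most $\nu\rho|\mathcal{B}|^{\nu}$ points of $\mathcal{B}^{\nu}$.
\end{lemma}

\begin{proof}
The case $\nu=1$ is the hypothesis. For $\nu>1$, project to the first factor. By ($*$), there are at most $\rho|\mathcal{B}|$ points of $\mathcal{B}$ over which the fiber of $T$ has dimension greater than $(\nu-1)s$. We bound these fibers trivially, and apply induction to the others.
\end{proof}

We now turn to Theorem \ref{main}. We may assume that $\varepsilon<1$. Put $\nu=\lceil4/\varepsilon\rceil$, and let $\kappa$ be the largest integer with $\kappa/\nu<\beta_0$. Thus $0\le\kappa<\nu$. Put
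\[
m=\Bigl\lceil\frac{\varepsilon g}{2(\nu+1)}\Bigr\rceil,\qquad\varphi=\nu(\nu+1)m+\nu^3+4\nu.
\]
We claim that
\begin{equation}\label{count}
|\mathcal{A}|^{\nu}\le e^{O_{\varepsilon}(g)}\,q^{\varphi}\,|G_D|^{\nu-\kappa}.
\end{equation}
This is trivial if $\kappa=0$, so let $\kappa\ge1$.

Let $S\subseteq S_0$ be closed, with $\mathcal{B}=\mathcal{A}\cap S$ nonempty, and put $s=\dim S$. Let $\Gamma$ be the graph of $\Delta$ over $S^{\nu}$. It has dimension $\nu s$, and by Lemma \ref{degree} its degree $M$ is at most $e^{O_{\varepsilon}(g)}(\deg S)^{\nu}$. Call a point of $\mathcal{B}^{\nu}$ \emph{good} if the fiber of $\Delta|_{S^{\nu}}$ containing it has dimension less than $\varphi$. Since $G_D$ is a group, $\Delta(\mathcal{B}^{\nu})\subseteq G_D^{\nu-\kappa}$. So there are at most $Mq^{\varphi}|G_D|^{\nu-\kappa}$ good points. If at least half of the points are good, then
\begin{equation}\label{good}
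|\mathcal{A}\cap S|^{\nu}\le2Mq^{\varphi}|G_D|^{\nu-\kappa}.
\end{equation}

Suppose instead that more than half of the points are not good. By ($*$), their images lie in a closed set $Z\subseteq\mathcal{M}^{\nu-\kappa}$ of dimension at most $\nu s-\varphi$ and degree at most $M$. So these points lie in the constructible set $T=S^{\nu}\cap\Delta^{-1}(Z)$, whose closure in $\mathcal{M}^{\nu}$ has degree at most $M^2$.

Let $T_1$ be an irreducible component of the closure of $T$ in $J^{\nu}$, and write $\dim T_1=\nu s-a$. Then $T_1\subseteq X^{\nu}$, $\dft(T_1)\le a$ and $\fib(T_1)\ge\varphi-a$. Proposition \ref{key} gives
\[
\varphi-a\le\nu a+\nu^3+4\nu,
\]
that is, $a\ge\nu m$. Hence $\dim T\le\nu(s-m)$. By Lemma \ref{slice}, there is a closed set $S'\subseteq S$ with
\[
\dim S'\le s-m,\qquad\deg S'\le M^2\deg S,\qquad|\mathcal{A}\cap S'|\ge\frac{|\mathcal{A}\cap S|}{2\nu}.
\]

Start with $S=S_0$, and replace $S$ by $S'$ for as long as the second case occurs. Since $\dim S_0\le g$, there are at most $g/m\le2(\nu+1)/\varepsilon$ replacements. We therefore arrive at a set $S$ which satisfies \eqref{good}, with $M\le e^{O_{\varepsilon}(g)}$ and $|\mathcal{A}\cap S|\gg_{\varepsilon}|\mathcal{A}|$. This proves \eqref{count}.

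Finally, we take $\nu$-th roots in \eqref{count}. We have $q^{\varphi/\nu}\le q^{\nu^2+\nu+5}\nm{D}^{\varepsilon/4}$. Also
\[
\frac{\kappa}{\nu}\ge\beta_0-\frac1{\nu}\ge\beta-\frac1{2g+2}-\frac{\varepsilon}{4},
\]
and $|G_D|\le\nm{D}$ by \eqref{weil}. Thus $|G_D|^{1-\kappa/\nu}\le q\nm{D}^{\varepsilon/4}|G_D|^{1-\beta}$. If $q$ is large in terms of $\varepsilon$, the factor $e^{O_{\varepsilon}(g)}$ is at most $\nm{D}^{\varepsilon/2}$. Combining these bounds gives
\[
N_{G_D,P_0,e_i}=|\mathcal{A}|\le q^{\nu^2+\nu+6}\,\nm{D}^{\varepsilon}\,|G_D|^{1-\beta},
\]
and all the constants are effective. \qed

\end{document}
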